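\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=1.2cm,label=\textup{(\roman*)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Pp}{\mathbb{P}_p}
\newcommand{\U}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\abar}{\bar\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of universality for critical cellular automata]{A short proof of universality for two-dimensional critical cellular automata}
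\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bollob\'as, Duminil-Copin, Morris and Smith determined, up to a constant factor, the critical probability of every critical bootstrap percolation model on the two-dimensional torus. We give a short, self-contained proof of their theorem.

The main simplification is in the lower bound for unbalanced models, which was originally proved using an induction over scales, iterated hierarchies and an `iceberg' algorithm. We need none of these. Instead we cut a long box into independent bands, and show that each band is very likely to be blocked from both sides.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bootstrap percolation, which goes back to Chalupa, Leath and Reich~\cite{CLR}, describes an infection that spreads through a lattice according to a local, monotone rule. For many years such automata were analysed one at a time. It is now known that in two dimensions their behaviour, when started from a sparse random set, is governed by a few geometric features of the rule. For the so-called critical models, this is made precise by the universality theorem of Bollob\'as, Duminil-Copin, Morris and Smith~\cite{BDMS}. The purpose of this paper is to give a much simpler proof of that theorem.

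An \emph{update family} $\U$ is a finite collection of finite subsets of $\Z^2\setminus\{0\}$, called \emph{rules}. Let $\Lambda$ be either $\Z^2$ or the torus $\Z_n^2$. Starting from a set $A_0=A\subset\Lambda$ of \emph{infected} sites, put
\[
A_{t+1}=A_t\cup\big\{x\in\Lambda : x+X\subset A_t\text{ for some }X\in\U\big\}.
\]
The \emph{closure} of $A$ is $[A]=\bigcup_t A_t$. The set $A$ is \emph{closed} if $[A]=A$, and it \emph{percolates} if $[A]=\Lambda$. We write $\Pp$ for the law of a \emph{$p$-random} set, which contains each site independently with probability $p$, and we study the \emph{critical probability}
\[
p_c(\Z_n^2,\U)=\inf\big\{p:\Pp\big([A]=\Z_n^2\big)\ge 1/2\big\}.
\]

For a direction $u\in S^1$, let $\HH_u=\{x\in\Z^2:\ip xu<0\}$. We call $u$ \emph{stable} if $\HH_u$ is closed or, equivalently, if $\HH_u$ contains no rule. The next definition is due to Bollob\'as, Smith and Uzzell~\cite{BSU}.

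\begin{definition}\label{de:critical}
An update family is \emph{critical} if every open semicircle of $S^1$ contains a stable direction, and some semicircle contains only finitely many.
\end{definition}

They proved that $p_c(\Z_n^2,\U)=(\log n)^{-\Theta(1)}$ for critical families. Every other family has a critical probability that is either polynomially small~\cite{BSU} or bounded away from zero~\cite{BBPS}.

The sharper result of~\cite{BDMS} involves two further notions. A direction $u$ is \emph{rational} if it is parallel to a non-zero vector of $\Z^2$. In that case we split the line $\ell_u=\{x\in\Z^2:\ip xu=0\}$ at the origin into the half-lines $\ell_u^+$ and $\ell_u^-$, which lie to the right and to the left, respectively, of an observer facing in direction $u$.

\begin{definition}\label{de:alpha}
For rational $u$, let $\alpha^\pm(u)\in\{0,1,\dots,\infty\}$ be the least size of a set $Z\subset\Z^2$ for which $[\HH_u\cup Z]\cap\ell_u^\pm$ is infinite, and let $\abar(u)=\min\{\alpha^+(u),\alpha^-(u)\}$. The \emph{difficulty} $\alpha(u)$ equals $\abar(u)$ if $\alpha^+(u)$ and $\alpha^-(u)$ are both finite, and equals $\infty$ otherwise. An irrational direction has difficulty $\infty$ if it is stable, and $0$ if not. The \emph{difficulty} of $\U$ is
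\[
\alpha=\min_C\,\max_{u\in C}\,\alpha(u),
\]
where $C$ runs over the open semicircles of $S^1$.
\end{definition}

\begin{definition}\label{de:balanced}
A critical family is \emph{balanced} if $\alpha(u)\le\alpha$ throughout some closed semicircle, and \emph{unbalanced} if there is no such semicircle.
\end{definition}

We shall prove the following statement, which is the main theorem of~\cite{BDMS}.

\begin{theorem}[Bollob\'as, Duminil-Copin, Morris and Smith]\label{th:main}
Let $\U$ be a critical update family with difficulty $\alpha$.
\begin{enumerate}
\item If $\U$ is balanced, then
\[
p_c(\Z_n^2,\U)=\Theta\bigg(\frac1{\log n}\bigg)^{1/\alpha}.
\]
\item If $\U$ is unbalanced, then
\[
p_c(\Z_n^2,\U)=\Theta\bigg(\frac{(\log\log n)^2}{\log n}\bigg)^{1/\alpha}.
\]
\end{enumerate}
\end{theorem}

Before~\cite{BDMS}, results of this form had been obtained by Aizenman and Lebowitz~\cite{AL} for the two-neighbour model, by Gravner and Griffeath~\cite{GG} for a class of symmetric balanced models, and by Mountford~\cite{Mountford} and van Enter and Hulshof~\cite{vEH} for two particular unbalanced models. For certain families the threshold is known asymptotically, following Holroyd~\cite{Hol}; see~\cite{Duarte,DCH,DCvE}.

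The difficult part of Theorem~\ref{th:main} is the lower bound in~(ii). In~\cite{BDMS} it is proved by induction over a sequence of scales, with separate horizontal and vertical steps. The horizontal steps use Holroyd's hierarchies~\cite{Hol}. The vertical steps use an `iceberg algorithm' and a family of distorted norms. The closest subsequent work that we know of is that of Hartarsky, Mar\^ech\'e and Toninelli~\cite{HMT} and of Hartarsky and Mar\^ech\'e~\cite{HM}, who refined several of these tools in order to study kinetically constrained models. For critical droplets of unbalanced families, however, \cite{HM} relies on the estimate of~\cite{BDMS}, and we are not aware of any other proof of it.

Our proof has no induction over scales, no hierarchies and no icebergs, and it treats horizontal and vertical growth in the same way. We also shorten the upper bounds. The only results that we quote are the correlation inequalities of Harris and of van den Berg and Kesten. We do borrow a number of ideas, and we indicate their sources in the next section.

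Section~\ref{se:outline} contains an outline and some preliminaries. Section~\ref{se:growth} describes how droplets grow, and the upper bounds follow in Sections~\ref{se:upbal} and~\ref{se:upunbal}. Section~\ref{se:islands} develops the tools for the lower bounds, which are proved in Sections~\ref{se:lowbal} and~\ref{se:lowunbal}. We close with two questions.

\section{Outline of the proof}\label{se:outline}

From now on $\U$ is a fixed critical family. We shall choose coordinates so that every direction with a positive horizontal component has difficulty at most $\alpha$.

\subsection{Upper bounds}
The growth mechanisms are essentially those of~\cite{BDMS}, and we use the quasi-stable directions of~\cite{BSU} to fill the corners of a droplet. There are two simplifications. First, all of our droplets are scaled translates of one polygon, so a single lemma moves them in both the balanced and the unbalanced case. Second, we do not need to know that the infection spreads periodically along a line: an elementary translation argument (Lemma~\ref{le:help}) gives what is required.

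\subsection{The lower bound for balanced families}
An \emph{island} is a finite connected set that is the closure of some initially infected sites. This is a version of the internally spanned sets of~\cite{CC,BDMS}. We show that an island of diameter $k$ contains $\Omega(k)$ disjoint clusters of $\alpha$ initially infected sites, and so is unlikely if $k$ is much less than $p^{-\alpha}$. The argument of~\cite{AL} then gives the lower bound.

The proof is the covering argument of~\cite{BSU,BDMS}. That covering also controls spanned sets, and not only covered droplets, was exploited in the appendices of~\cite{HM}. We apply it directly to islands, and this is what removes the induction over scales. We measure sets by a sum of linear functionals, a device familiar from Toom's stability theorem~\cite{Toom}; see also~\cite{DCH,HS}.

\subsection{The lower bound for unbalanced families}
Here the two vertical directions have difficulty greater than $\alpha$. As in~\cite{BDMS}, we consider a box whose height is of order $H=\xi p^{-\alpha}\log(1/p)$, for a small constant $\xi$, and whose width is of order $W=p^{-\alpha-1/5}$. We must show that an island crosses it with probability at most $p^{\Omega(H)}$.

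Let $M=p^{-\alpha+1/10}$. Islands of diameter up to $M$ are controlled by the balanced argument. Using this, we show that an infected half-plane, helped by the infected sites in the box, is stopped within a short distance except with probability $p^{\Omega(M)}$. Now cut the box into bands. If the half-planes on both sides of a band are stopped before they meet, then no island crosses that band. Disjoint bands are independent, so it suffices to have $\Omega(H/M)$ of them.

For vertical crossings, such bands are already used in~\cite{BDMS}. For horizontal crossings there need not be a pair of opposite stable directions, and this is why hierarchies were used there. Our main observation is that opposite directions are unnecessary. Two non-parallel half-planes do not meet \emph{inside the box} if they are placed a large multiple of $H$ apart. Bands as wide as this are wasteful, but there is room for $\Omega(W/H)$ of them, which is more than $H/M$.

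One case needs a separate argument: a vertical direction $u$ may have $\alpha(u)=\infty$ but $\abar(u)\le\alpha$. Such models are said to have \emph{drift}. We then stop the half-plane with a staircase instead of a straight line, and bound the height of the staircase by counting chains. This idea comes from Lipschitz percolation~\cite{Lip}. Closed sets of a similar shape appear in~\cite{HMT}.

\subsection{Definitions and notation}
Constants, including those implicit in $O(\cdot)$ and $\Omega(\cdot)$, depend only on $\U$ and on choices that are fixed along with it. We always assume that $p$ is small and $n$ is large. Distances are Euclidean, and we write $x=(x_1,x_2)$, $e_1=(1,0)$ and $e_2=(0,1)$. The sets of sites within distance $r$ of a point $x$ and of a set $K$ are denoted by $B(x,r)$ and $N_r(K)$. We let $\nu$ be a positive integer with $\diam(X\cup\{0\})\le\nu$ for every rule $X$. For $t\in\R$ we put
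\[
\HH_u(t)=\{x\in\Z^2:\ip xu<t\}.
\]
This set is closed if $u$ is stable, and it is a translate of $\HH_u$ if $u$ is rational.

We identify a subset of $\Z_n^2$ with its periodic lift to $\Z^2$; this commutes with taking closures. An event determined by a square of side less than $n$ has the same probability for the lift as for a $p$-random subset of $\Z^2$. All the events that we estimate are of this kind, so we may work in $\Z^2$.

A matrix in $GL_2(\Z)$ acts on both $\Z^2$ and $\Z_n^2$. It maps half-planes to half-planes, and the induced map on directions takes semicircles to semicircles. Such a \emph{change of coordinates} therefore affects neither $p_c$, nor $\alpha$, nor whether $\U$ is balanced. It can be used to send any rational direction to $e_2$.

\subsection{Basic facts about stable directions}
The facts in this subsection are essentially contained in~\cite{BSU,BDMS}, but we include the proofs. Define the cone
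\[
V=\{x\in\Z^2 : x_2\le0\text{ and }x_1\ge\nu x_2\}.
\]

\begin{lemma}\label{le:onesided}
For a rational direction $u$, the following are equivalent:
\begin{enumerate}
\item $\alpha^-(u)<\infty$;
\item some rule is contained in $\HH_u\cup\ell_u^+$;
\item all directions sufficiently close to $u$ on its anticlockwise side are unstable.
\end{enumerate}
The mirror image of this statement also holds. Moreover, if $\alpha^-(e_2)=\infty$, then $K+V$ is closed for every $K\subset\Z^2$.
\end{lemma}

\begin{proof}
We may assume that $u=e_2$. If $v$ is slightly anticlockwise of $u$, then a site of a rule lies in $\HH_v$ exactly when it lies in $\HH_u\cup\ell_u^+$. So (ii) and (iii) are equivalent. If (ii) holds, then $\HH_u$ and $\nu$ consecutive sites of $\ell_u$ infect all the sites of $\ell_u$ to their left, which gives (i).

If (ii) fails, then every rule $X$ contains a site $y$ with $y_2>0$, or with $y_2=0$ and $y_1<0$. In either case $-y\in V$. Since $V+V\subset V$, it follows that $x+X\subset K+V$ implies $x=(x+y)-y\in K+V$. Thus $K+V$ is closed. In particular, for finite $Z$ the set $(\HH_u\cup Z)+V=\HH_u\cup(Z+V)$ is closed. It contains only finitely many sites of $\ell_u^-$, so (i) fails.
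\end{proof}

Let $\cQ$ be the finite set of directions that are perpendicular to a site of some rule, and call the components of $S^1\setminus\cQ$ \emph{arcs}. If $y$ is a site of a rule, then the sign of $\ip yu$ is constant along each arc. Hence each arc is entirely stable or entirely unstable. By Lemma~\ref{le:onesided},
\begin{equation}\label{eq:infinite}
\alpha(u)=\infty\quad\Longleftrightarrow\quad u\text{ lies in the closure of a stable arc},
\end{equation}
and $\abar(u)=\infty$ for every rational $u$ inside a stable arc. Also, $\alpha(u)=0$ exactly when $u$ is unstable. So all directions with $0<\alpha(u)<\infty$ belong to $\cQ$, and Definition~\ref{de:critical} gives $1\le\alpha<\infty$. Let us call $u$ \emph{easy} if $\alpha(u)\le\alpha$, and \emph{hard} otherwise.

\begin{lemma}\label{le:coords}
After a change of coordinates, the following hold.
\begin{enumerate}
\item Every $u$ with $u_1>0$ is easy. The directions $\pm e_2$ are both easy if $\U$ is balanced, and both hard if $\U$ is unbalanced.
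\item There is a finite set $\T$ of rational directions, meeting every open semicircle, such that $\abar(u)\ge\alpha$ for all $u\in\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:infinite}, the hard directions form a finite union of closed intervals (possibly single points) with endpoints in $\cQ$. If $\U$ is balanced, we can therefore rotate a closed semicircle of easy directions slightly, so that its endpoints become rational. If $\U$ is unbalanced, take an open semicircle of easy directions. Were one of its endpoints easy, a slight rotation would produce a closed semicircle of easy directions. So both endpoints are hard, and hence lie in $\cQ$. In either case, a change of coordinates now gives (i).

Every open semicircle contains a direction $u$ with $\alpha(u)\ge\alpha$. If $\alpha(u)$ is finite, then $u$ is rational and $\abar(u)\ge\alpha$. If not, then the semicircle meets a stable arc, and so contains a rational direction with $\abar=\infty$. Thus the open semicircles centred at rational directions with $\abar\ge\alpha$ cover $S^1$. A finite subcover gives (ii).
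\end{proof}

We fix these coordinates and the set $\T$, and we define $\nu$, $V$ and $\cQ$ with respect to them.

\subsection{Probabilistic lemmas}
Let $E_1,\dots,E_j$ be events that depend on finitely many sites.

\begin{lemma}[Harris~\cite{Harris}]
If the $E_i$ are all increasing, or all decreasing, then $\Pp\big(\bigcap_i E_i\big)\ge\prod_i\Pp(E_i)$.
\end{lemma}

\begin{lemma}[van den Berg and Kesten~\cite{BK}]\label{le:bk}
If the $E_i$ are increasing, then the probability that $A$ has pairwise disjoint subsets $B_1\in E_1,\dots,B_j\in E_j$ is at most $\prod_i\Pp(E_i)$.
\end{lemma}

\section{The growth of droplets}\label{se:growth}

Let $\cN=\cQ\cup\{\pm e_1,\pm e_2\}$. For $z\in\Z^2$ and $r>0$, define the \emph{droplet}
\[
D(z,r)=\big\{x\in\Z^2:\ip{x-z}u\le r\text{ for all }u\in\cN\big\}.
\]
It contains $B(z,r)$ and is contained in $z+[-r,r]^2$. We first show how to infect one site next to a half-plane, then how to move a droplet, and finally how to fill the torus.

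\begin{lemma}\label{le:help}
If $u\in\cN$ is easy and $m$ is sufficiently large, then
\[
\Pp\Big(0\in\big[(\HH_u\cup A)\cap B(0,m)\big]\Big)\ge1-e^{-\Omega(mp^\alpha)}.
\]
\end{lemma}

\begin{proof}
This is trivial if $u$ is unstable. Otherwise, fix $Z$ with $|Z|\le\alpha$ such that $[\HH_u\cup Z]\setminus\HH_u$ is infinite, and run the process from $\HH_u\cup Z$. Call an infected site \emph{new} if it is not in $\HH_u$. Since $u$ is stable, each new site outside $Z$ is within distance $\nu$ of a new site that was infected earlier.

Let $x^*$ be one of the first new sites to appear outside $B(0,m/4)$. Every new site $x$ infected no later than $x^*$ lies in $B(0,m/4+\nu)$, and therefore belongs to $[(\HH_u\cup Z)\cap B(0,m/2)]$. Tracing back from $x^*$ to $Z$, we see that there are $\Omega(m)$ such sites $x$. For each of them we have $\HH_u-x\subset\HH_u$, and so, translating by $-x$,
\[
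0\in\big[(\HH_u\cup(Z-x))\cap B(0,m)\big].
\]
Each translate of $Z$ meets at most $\alpha^2$ others, so $\Omega(m)$ of the sets $Z-x$ are pairwise disjoint. Each is contained in $A$ with probability at least $p^\alpha$, and the lemma follows.
\end{proof}

Fix a positive integer $L$ such that $Lu_1\le-1$ for every $u\in\cN$ with $u_1<0$.

\begin{lemma}\label{le:move}
There is a constant $r_0$ such that the following holds for all $r\ge r_0$. Let $D=D(z,r)$. Suppose that $D'=D(z+e_1,r)$, or that $\U$ is balanced and $D'=D(z+Le_1,r+1)$. Then
\[
\Pp\Big(D'\subset\big[D\cup(A\cap B(z,2r))\big]\Big)\ge\big(1-e^{-\Omega(rp^\alpha)}\big)^{O(1)}.
\]
\end{lemma}

\begin{proof}
Consider sets defined by constraints $\ip{x-z}u\le b_u$, one for each $u\in\cN$. The droplet $D$ has $b_u=r$, while $D'$ has $b_u=r+u_1$ or $b_u=r+1+Lu_1$. By Lemma~\ref{le:coords} and the choice of $L$, the latter exceeds $r$ only for easy $u$. We can therefore pass from $D\cap D'$ to $D'$ in $O(1)$ steps, each of which increases $b_u$ for one easy $u$ and adds a segment $I$ of a single lattice line perpendicular to $u$. Throughout, every $b_v$ is $r+O(1)$. Let $D^-$ be the set before such a step. By Harris's inequality, it suffices to prove the stated bound for the event $I\subset[D^-\cup(A\cap B(z,2r))]$.

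The polygon $P=\{x\in\R^2:\ip xv\le1\text{ for all }v\in\cN\}$ is circumscribed about the unit circle, so the point $u$ lies in the interior of one of its sides. Hence $z+ru$ satisfies every constraint other than that of $u$ with a margin of $\Omega(r)$. Let $J$ consist of $\nu$ consecutive sites of $I$ within distance $O(1)$ of this point. There is an $m=\Omega(r)$, with $m\le r/2$, such that $(x+\HH_u)\cap B(x,m)\subset D^-$ for each $x\in J$. By Lemma~\ref{le:help} and Harris's inequality, $J$ is infected with the required probability.

It remains to show that $I\subset[D^-\cup J]$. Let $v$ be one of the two neighbours of $u$ in $\cN$. The directions strictly between $u$ and $v$ lie in a single arc, which is unstable by~\eqref{eq:infinite}. So some rule $X$ is contained in $\HH_w$ for all such directions $w$, and by continuity
\[
\ip yu\le0\quad\text{and}\quad\ip yv\le0\qquad\text{for all }y\in X.
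\]
Let $x$ be a site of $I$ between $J$ and the side with normal $v$. On the segment of $P$ from $u$ to the corresponding corner, all constraints except those of $u$ and $v$ are strict. So $x$ satisfies all of these other constraints with a margin of $\Omega(r)$, and hence $x+X\subset D^-\cup I$. If $y\in X$ and $x+y\in I$, then $\ip yu=0$ and so $\ip yv<0$. This means that $x+y$ is one of the $\nu$ sites that precede $x$ as we walk from $J$ towards the corner. Thus $X$ infects these sites $x$ one after another. The other end of $I$ is treated in the same way.
\end{proof}

Set $R=\lceil\log n\rceil^3$ and $T=\lceil\log n\rceil^{\nu+6}$.

\begin{lemma}\label{le:torus}
Let $p^\alpha\ge1/\log n$. Let $K$ be either a droplet $D(z,R)$ or a rectangle with $T$ columns and $\nu$ rows. Suppose that $\Pp\big(K\subset[A\cap S]\big)\ge1/n$ for some square $S$ of side $(\log n)^{O(1)}$. Then a $p$-random subset of $\Z_n^2$ percolates with probability $1-o(1)$.
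\end{lemma}

\begin{proof}
Put $g=\lceil\log n\rceil^{\nu+2}$. With probability $1-o(1)$, all of the following hold:
\begin{enumerate}
\item $[A]$ contains a translate of $K$;
\item $D(z+e_1,R)\subset[D(z,R)\cup A]$ for every $z$;
\item every horizontal segment of $g$ sites contains $\nu$ consecutive sites of $A$.
\end{enumerate}
For (i), note that the torus contains $n^{2-o(1)}$ disjoint translates of $S$. For (ii) and (iii), take a union bound over $n^2$ positions. At each position the failure probability is $e^{-\Omega((\log n)^2)}$, by Lemma~\ref{le:move} and because $p\ge1/\log n$.

The directions just clockwise of $e_2$ are easy, and hence unstable by~\eqref{eq:infinite}. By Lemma~\ref{le:onesided}, some rule is contained in $\HH_{e_2}\cup\ell_{e_2}^-$. This rule extends a block of $\nu$ consecutive sites to the right, provided the rows below are infected. So (iii) has the following consequence: if $[A]$ contains $\nu$ consecutive rows between columns $a$ and $b$, then it contains the next row up between columns $a+\nu+g$ and $b-\nu$.

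If $K$ is a rectangle, apply this $2R+1$ times. Since $Rg=o(T)$, we obtain a square of side $2R+1$ in $[A]$. So in either case $[A]$ contains some $D(z,R)$. By (ii), it then contains $\nu$ consecutive complete rows of the torus, and these infect all the other rows in turn.
\end{proof}

\section{The upper bound for balanced families}\label{se:upbal}

\begin{theorem}\label{th:upbal}
If $\U$ is balanced, then $p_c(\Z_n^2,\U)=O(1/\log n)^{1/\alpha}$.
\end{theorem}

\begin{proof}
Let $p^\alpha=\lambda/\log n$, where $\lambda$ is a large constant. Take $r_0$ to be an integer, and set $D_k=D(kLe_1,k)$. Let $S$ be a square of side $O(R)$ that contains all the balls $B(kLe_1,2k)$ with $k\le R$. We ask that $D_{r_0}\subset A$, and that each $D_k$ with $r_0\le k<R$ infects $D_{k+1}$ as in Lemma~\ref{le:move}. By Harris's inequality,
\[
\Pp\big(D_R\subset[A\cap S]\big)\ge p^{O(1)}\prod_{k\ge1}\big(1-e^{-\Omega(kp^\alpha)}\big)^{O(1)}\ge\exp\big(-O(p^{-\alpha})\big).
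\]
The last step holds because, for every $a>0$,
\[
\sum_{k\ge1}-\log(1-e^{-ak})\le\frac1a\int_0^\infty-\log(1-e^{-s})\,ds=O(1/a).
\]
For large $\lambda$ the probability is at least $1/n$, and Lemma~\ref{le:torus} applies.
\end{proof}

\section{The upper bound for unbalanced families}\label{se:upunbal}

\begin{theorem}\label{th:upunbal}
For every critical family, $p_c(\Z_n^2,\U)=O\big((\log\log n)^2/\log n\big)^{1/\alpha}$.
\end{theorem}

\begin{proof}
Let $p^\alpha=\lambda(\log\log n)^2/\log n$ and $r=\lceil\mu p^{-\alpha}\log\log n\rceil$, where $\mu$ is a large constant and $\lambda$ is large compared with $\mu$.

The droplet $D=D(0,r)$ can be infected by $O(r)$ sites. Indeed, choose an unstable direction $v$ and a rule $X\subset\HH_v$. The set $(D+X)\setminus D$ has size $O(r)$, and it infects the sites $x\in D$ in increasing order of $\ip xv$. Since $\log(1/p)\le\log\log n$, this set is contained in $A$ with probability $p^{O(r)}\ge n^{-O(\mu/\lambda)}$.

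Now move the droplet $T$ steps to the right, using Lemma~\ref{le:move}. Each step fails with probability $O\big((\log n)^{-\Omega(\mu)}\big)$, which is at most $1/(2T)$ if $\mu$ is large. The droplet sweeps out a rectangle with $T$ columns and $\nu$ rows, and only sites in a square of side $(\log n)^{O(1)}$ are used. By Harris's inequality, all of this happens with probability at least $\frac12n^{-O(\mu/\lambda)}\ge1/n$, and Lemma~\ref{le:torus} applies.
\end{proof}

\section{Islands and traps}\label{se:islands}

We say that a set of sites is \emph{connected} if it is connected in the graph that joins sites at distance at most $\nu$. Two sets are \emph{separated} if they are at distance greater than $\nu$. The definition of $\nu$ gives three facts, which we use without comment. A union of pairwise separated closed sets is closed. The components of a closed set are closed. The closure of a connected set is connected.

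\begin{definition}
Let $Y\subset\Z^2$. An \emph{island} of $Y$ is a non-empty, finite, connected set of the form $[B]$ with $B\subset Y$. The \emph{size} of an island $Q$ is $\lceil\diam Q\rceil$. The \emph{pieces} of $Y$ are the components of $[Y]$.
\end{definition}

Every piece $Q$ of $Y$ satisfies $Q=[Q\cap Y]$. Indeed, the sets $[Q\cap Y]\subset Q$ are pairwise separated, so their union is closed, and it contains $Y$. We shall see in a moment that finite sets have finite closures. Thus the pieces of a finite set are pairwise disjoint islands.

\subsection{Measuring and merging islands}
Since $\T$ meets every open semicircle, the origin lies in the interior of its convex hull. So there are weights $\lambda_u>0$ with $\sum_{u\in\T}\lambda_u=1$ and $\sum_{u\in\T}\lambda_uu=0$. For a finite non-empty set $K$, put
\[
h_K(u)=\max_{x\in K}\ip xu\qquad\text{and}\qquad\Phi(K)=\sum_{u\in\T}\lambda_uh_K(u).
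\]
Then $\Phi$ is monotone and invariant under translations, and
\begin{equation}\label{eq:phi}
\Phi(K)=\Theta(\diam K),\qquad\Phi(K\cup K')\le\Phi(K)+\Phi(K')+\dist(K,K').
\end{equation}
For the first claim, place one end of a diameter of $K$ at the origin. Then every $h_K(u)$ lies between $0$ and $\diam K$, and at least one is $\Omega(\diam K)$. For the second, suppose that $0\in K$ and that $x\in K'$ has $\|x\|=\dist(K,K')$. Then $h_{K\cup K'}\le h_K+h_{K'-x}+\|x\|$, because $h_K$ and $h_{K'-x}$ are non-negative.

Taking the closure of $K$ does not change $h_K(u)$ for any stable $u$, and the directions of $\T$ are stable. Hence $[K]$ is finite, $\Phi([K])=\Phi(K)$, and
\begin{equation}\label{eq:closure}
\diam[K]=O(\diam K).
\end{equation}
In particular, single sites are closed. The next lemma is the merging argument of Aizenman and Lebowitz~\cite{AL}.

\begin{lemma}\label{le:AL}
Suppose that certain sets are declared to be \emph{big}, and that no single site is big. If $Y$ has a big island, then it has a big island $[Q_1\cup Q_2]$, where $Q_1$ and $Q_2$ are islands of $Y$ that are not big and are not separated.

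In particular, if $Y$ has an island of diameter at least $k\ge1$, then it has one whose diameter is between $k$ and $O(k)$.
\end{lemma}

\begin{proof}
Let $[B]$ be a big island, where $B\subset Y$, and start with the single sites of $B$. As long as two of the current islands are not separated, replace them by the closure of their union, which is again an island. When this stops, the union of the current islands is closed and so equals $[B]$. As $[B]$ is connected, it is the only island left. Take the first big island to be created. The last assertion follows from~\eqref{eq:closure}.
\end{proof}

\subsection{Traps}
All of our bounds on the spread of the infection use the following notion.

\begin{definition}
Let $Y$ be finite. A \emph{trap} for $Y$ is a closed set $F$ such that every piece of $Y$ is either contained in $F$ or separated from $F$.
\end{definition}

Clearly, an intersection of traps for $Y$ is a trap for $Y$.

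\begin{lemma}\label{le:trap}
Let $F_1,\dots,F_k$ be pairwise separated traps for $Y$. If an island of $Y\cup F_1\cup\dots\cup F_k$ is not separated from $F_i$, then it is contained in $F_i$.
\end{lemma}

\begin{proof}
The traps, together with the pieces of $Y$ that lie in none of them, are closed and pairwise separated. Their union is therefore closed, and so contains the island. Being connected, the island lies in just one of these sets, which must be $F_i$.
\end{proof}

A \emph{$\gamma$-cluster} is a set of $\gamma$ sites of diameter at most $\kappa$, where $\kappa$ is a large constant. In the absence of clusters, there are traps that are very close to half-planes. The first step of the proof, that a few sites have a bounded range, follows~\cite{BDMS}.

\begin{lemma}\label{le:sparse}
Let $u$ be rational, let $\gamma$ be an integer with $1\le\gamma\le\abar(u)$, and let $\kappa$ be sufficiently large. If a finite set $Y$ contains no $\gamma$-cluster, then for every $t\in\R$ there is a trap $F$ for $Y$ with
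\[
\HH_u(t)\subset F\subset\HH_u(t+\kappa).
\]
\end{lemma}

\begin{proof}
By translating, we may assume that $t$ is such that $\HH_u(t)=\HH_u$; we abbreviate this set to $\HH$. Say that $Z$ is \emph{$\rho$-local} if $[\HH\cup Z]\subset\HH\cup N_\rho(Z)$. Suppose that the sets $Z_i$ are $\rho$-local and are at distance more than $2\rho+\nu$ from each other. Then their union is $\rho$-local. Indeed, a translate of a rule meets at most one of the sets $N_\rho(Z_i)$, and so $\bigcup_i[\HH\cup Z_i]$ is closed.

Next, if $|Z|<\gamma$, then $[\HH\cup Z]\setminus\HH$ is finite. To see this, note that $u$ is stable, so this set is covered by finitely many lines $x+\ell_u$ with $\ip xu\ge0$. If it contained infinitely many sites of one of them, then, since $\HH-x\subset\HH$, the set $[\HH\cup(Z-x)]$ would contain infinitely many sites of $\ell_u$. This contradicts $|Z|<\abar(u)$.

We now show by induction on $j<\gamma$ that, for some $\rho_j$, every set of at most $j$ sites is $\rho_j$-local. The case $j=0$ is clear, so let $|Z|=j\ge1$. If $Z$ splits into two non-empty parts at distance more than $2\rho_{j-1}+\nu$, then it is $\rho_{j-1}$-local. Otherwise $Z$, and hence $[Z]$, has bounded diameter. If $Z\subset\HH$, or if $[Z]$ is separated from $\HH$, then $[\HH\cup Z]=\HH\cup[Z]$, as required. The remaining sets $Z$ lie within a bounded distance of $\ell_u$. There are finitely many of them up to translation along $\ell_u$, and each is $\rho$-local for some $\rho$ by the previous paragraph. This completes the induction.

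Let $\rho=\rho_{\gamma-1}$ and $d=2\rho+\nu$, and suppose that $\kappa\ge(\gamma+1)d$. Split $Y$ into the components $Z_i$ of the graph that joins sites at distance at most $d$. A component with at least $\gamma$ sites would contain a $\gamma$-cluster, so each $Z_i$ has fewer than $\gamma$ sites. Hence
\[
[\HH\cup Y]\subset\HH\cup\bigcup_iN_\rho(Z_i),
\]
where the sets $N_\rho(Z_i)$ are pairwise separated and have diameter at most $\gamma d+2\rho$. Let $F$ be the component of $[\HH\cup Y]$ that contains the connected set $\HH$. Each piece of $Y$ is a connected subset of $[\HH\cup Y]$, so $F$ is a trap. It meets only those $N_\rho(Z_i)$ that are not separated from $\HH$, and so it lies within distance $\nu+\gamma d+2\rho\le\kappa$ of $\HH$.
\end{proof}

We fix a value of $\kappa$ for which Lemma~\ref{le:sparse} holds for all $u\in\T\cup\{\pm e_2\}$ and all $1\le\gamma\le\min\{\abar(u),\alpha+1\}$.

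\subsection{The probability of an island}

\begin{lemma}[Extremal lemma]\label{le:extremal}
Let $Q$ be an island of $A$, and let $N$ be the largest number of disjoint $\alpha$-clusters in $Q\cap A$. Then $\diam Q=O(N+1)$.
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_N$ be disjoint $\alpha$-clusters in $Q\cap A$, and let $Y$ be the rest of $Q\cap A$. Then $Y$ contains no $\alpha$-cluster. Given a finite non-empty set $K$, apply Lemma~\ref{le:sparse} to each $u\in\T$ with $t=h_K(u)+1$, and intersect the resulting traps. This gives a finite trap $F(K)\supset K$ for $Y$ with
\[
\Phi(F(K))\le\Phi(K)+\kappa+1.
\]

Let $Z_0$ be a single site of $Q$, and start with the traps $F(Z_0),\dots,F(Z_N)$. As long as two of the current traps $F$ and $F'$ are not separated, replace them by $F(F\cup F')$. The sum of $\Phi$ over the current traps is initially $O(N+1)$. By~\eqref{eq:phi} it increases by $O(1)$ in each step, and there are at most $N$ steps. We end with pairwise separated traps that cover $Z_0\cup\dots\cup Z_N$. Since $Q=[Q\cap A]$, Lemma~\ref{le:trap} shows that $Q$ lies in the trap that contains $Z_0$. Hence $\Phi(Q)=O(N+1)$.
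\end{proof}

Let $E(a,k)$ be the event that $a\in A$ and that $a$ belongs to an island of $A$ of size $k$. This event is increasing and depends only on $A\cap B(a,k)$. Moreover, if $Q$ is such an island, then $Q\cap A$ alone witnesses $E(a,k)$.

\begin{lemma}\label{le:island}
There are positive constants $c$, $C$ and $k_0$ such that, for all $k\ge k_0$,
\[
\Pp\big(E(a,k)\big)\le(Ckp^\alpha)^{ck}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{le:extremal}, the event implies that $A\cap B(a,k)$ contains $j=\lceil ck\rceil$ disjoint $\alpha$-clusters. The ball contains $O(k^2)$ $\alpha$-clusters in all, so the probability is at most
\[
\binom{O(k^2)}jp^{\alpha j}\le(Ckp^\alpha)^j.
\]
This gives the bound if $Ckp^\alpha\le1$, and otherwise there is nothing to prove.
\end{proof}

\section{The lower bound for balanced families}\label{se:lowbal}

\begin{theorem}\label{th:lowbal}
For every critical family, $p_c(\Z_n^2,\U)=\Omega(1/\log n)^{1/\alpha}$.
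\end{theorem}

\begin{proof}
Let $p^\alpha=\eps/\log n$, where $\eps>0$ is a small constant. If $A$ percolates, then every finite subset of $\Z^2$ lies in the closure of a finite subset of the lift of $A$. So the lift has islands of arbitrarily large diameter. By Lemma~\ref{le:AL}, the event $E(a,k)$ occurs for some $a\in\Z_n^2$ and some $k$ between $\log n$ and $O(\log n)$. By Lemma~\ref{le:island}, this has probability at most
\[
O(n^2\log n)\cdot O(\eps)^{c\log n},
\]
which tends to zero if $\eps$ is small enough.
\end{proof}

\section{The lower bound for unbalanced families}\label{se:lowunbal}

It remains to prove the following bound.

\begin{theorem}\label{th:lowunbal}
If $\U$ is unbalanced, then $p_c(\Z_n^2,\U)=\Omega\big((\log\log n)^2/\log n\big)^{1/\alpha}$.
\end{theorem}

Throughout this section $\U$ is unbalanced, so $\pm e_2$ are hard, and in particular stable. Set
\[
M=p^{-\alpha+1/10},\qquad H=\frac\xi{p^\alpha}\log\frac1p\qquad\text{and}\qquad W=p^{-\alpha-1/5}.
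\]
Here $\xi>0$ is a small constant, chosen in the proof of Lemma~\ref{le:stop}. None of the implicit constants below depends on $\xi$.

Call a finite set \emph{big} if its height is at least $H$ or its width is at least $W$. Suppose that $Q_1$ and $Q_2$ are not big and not separated. Then $[Q_1\cup Q_2]$ has height at most $2H+\nu$, since $\pm e_2$ are stable, and it has width $O(W)$, by~\eqref{eq:closure}. So, for a suitable constant $C_0\ge1$, it fits inside a translate of the box
\[
\Gamma=\big([0,C_0W]\times[0,C_0H]\big)\cap\Z^2.
\]
Note that $|\Gamma|\le p^{-3\alpha}$. We say that $\Gamma$ is \emph{crossed} if it contains an island of $A$ that meets both $\{x_2=0\}$ and $\{x_2\ge H\}$, or both $\{x_1=0\}$ and $\{x_1\ge W\}$.

\begin{lemma}\label{le:key}
The box $\Gamma$ is crossed with probability at most $p^{\Omega(H)}$.
\end{lemma}

Before proving this lemma, let us deduce the theorem.

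\begin{proof}[Proof of Theorem~\ref{th:lowunbal}]
Let $p^\alpha=\eps(\log\log n)^2/\log n$, where $\eps>0$ is small compared with $\xi$. If $A$ percolates, then its lift has a big island. By Lemma~\ref{le:AL}, it has a big island that fits inside a translate of $\Gamma$. We may choose this translate so that its bottom row and leftmost column both meet the island, and then it is crossed. Since $\log(1/p)\ge(\log\log n)/(2\alpha)$, Lemma~\ref{le:key} gives
\[
\Pp\big([A]=\Z_n^2\big)\le n^2p^{\Omega(H)}\le n^2\exp\big(-\Omega(\xi/\eps)\log n\big)=o(1).\qedhere
\]
\end{proof}

\subsection{Large pieces}
We first record that, for some constant $0<\delta\le1/(5\nu)$,
\begin{equation}\label{eq:small}
\Pp\big(E(a,k)\big)\le p^{1/2+\delta k}\qquad\text{for all }0\le k\le p^{-\alpha+1/15}.
\end{equation}
Indeed, the probability is always at most $p$, which is enough for $k<k_0$ if $\delta$ is small. For $k\ge k_0$ it is also at most $p^{ck/20}$, by Lemma~\ref{le:island}, and we take the geometric mean of the two bounds. Call an island \emph{large} if its size is at least the constant $k_*=\lceil8\alpha/\delta\rceil$.

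\begin{lemma}\label{le:large}
Let $S\subset\Gamma$ and $1\le s\le M$. The probability that the sizes of the large pieces of $A\cap S$ add up to at least $s$ is at most $p^{\delta s/2}$.
\end{lemma}

\begin{proof}
If this happens, then $A\cap S$ has pairwise disjoint islands whose sizes $k_1,\dots,k_j$ lie between $k_*$ and $O(M)$ and add up to at least $s$. If every piece has diameter less than $M$, we may take the large pieces themselves. Otherwise we take a single island given by Lemma~\ref{le:AL} with $k=M$. So there are sites $a_1,\dots,a_j\in\Gamma$ such that the events $E(a_i,k_i)$ have disjoint witnesses. By Lemma~\ref{le:bk} and~\eqref{eq:small}, for given $a_i$ and $k_i$ this has probability at most $\prod_ip^{\delta k_i}\le p^{\delta s/2}\prod_ip^{\delta k_i/2}$. The total is therefore at most
\[
p^{\delta s/2}\sum_{j\ge1}\bigg(|\Gamma|\sum_{k\ge k_*}p^{\delta k/2}\bigg)^j\le p^{\delta s/2}\sum_{j\ge1}(2p^\alpha)^j\le p^{\delta s/2}.\qedhere
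\]
\end{proof}

\subsection{Stopping a half-plane}

\begin{definition}
A finite set $Y$ \emph{stops} $\HH_u(t)$ \emph{within distance $d$} if there is a trap $F$ for $Y$ with $\HH_u(t)\subset F\subset\HH_u(t+d)$.
\end{definition}

\begin{lemma}\label{le:stop}
Let $S\subset\Gamma$ and $t\in\R$, and suppose that either
\begin{enumerate}
\item $u\in\T\setminus\{\pm e_2\}$ and $d=H$, or
\item $u\in\{\pm e_2\}$ and $d=M$.
\end{enumerate}
Then $Y=A\cap S$ stops $\HH_u(t)$ within distance $d$ with probability at least $1-p^{\Omega(M)}$.
\end{lemma}

\begin{proof}[Proof, except in the case of drift]
Put $\gamma=\alpha$ in case (i), and $\gamma=\alpha+1$ in case (ii). We assume here that $\abar(u)\ge\gamma$, which is automatic in case (i). Let $\theta=\kappa+\nu+k_*$, $m=\lfloor d/\theta\rfloor$ and $t_i=t+i\theta$, and consider the \emph{slabs} $\HH_u(t_{i+1})\setminus\HH_u(t_i)$ for $0\le i<m$.

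We claim that the half-plane is stopped if some slab contains no $\gamma$-cluster of $Y$ and meets no large piece of $Y$. Suppose that the $i$th slab has this property, and let $Y'$ be the part of $Y$ in it. By Lemma~\ref{le:sparse}, there is a trap $F$ for $Y'$ with $\HH_u(t_i)\subset F\subset\HH_u(t_i+\kappa)$. It is enough to show that $F$ is also a trap for $Y$. So let $Q$ be a piece of $Y$ that is neither separated from $F$ nor contained in $\HH_u(t_i)$. As $Q$ is connected, it meets the slab, and so it is not large. It has a site in $\HH_u(t_i+\kappa+\nu)$, and hence $Q\subset\HH_u(t_{i+1})$. Thus $Q=[Q\cap Y]$ is an island of $Y'\cup F$, and Lemma~\ref{le:trap} gives $Q\subset F$. This proves the claim.

A large piece of size $k$ meets at most $3k$ slabs. Let $s$ be an integer with $1\le s\le\min\{M,m/6\}$. If the half-plane is not stopped, then either the event in Lemma~\ref{le:large} occurs, or all but at most $3s$ slabs contain a $\gamma$-cluster of $Y$. Suppose that each slab contains one with probability at most $q$. Since the slabs are disjoint, the probability that the half-plane is not stopped is at most
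\begin{equation}\label{eq:slabs}
p^{\delta s/2}+\binom m{3s}q^{m/2}.
\end{equation}

In case (i) we have $u_1\ne0$, so each slab contains $O(H)$ sites of $\Gamma$, and hence $O(H)$ $\alpha$-clusters of $\Gamma$. By Harris's inequality, none of these clusters lies in $A$ with probability at least
\[
(1-p^\alpha)^{O(H)}=p^{O(\xi)}\ge p^{1/20},
\]
provided that $\xi$ is small enough. We fix such a $\xi$, and take $q=1-p^{1/20}$ and $s=\lfloor M\rfloor$. Since $m\ge p^{-\alpha}$, we have $p^{1/20}m\ge p^{-1/20}M$. So the second term of~\eqref{eq:slabs} is at most $m^{3M}\exp(-p^{-1/20}M/2)\le p^M$.

In case (ii), each slab contains $O(W)$ $(\alpha+1)$-clusters of $\Gamma$. As $Wp^{\alpha+1}=p^{4/5}$, we may take $q=p^{1/2}$ and $s=\lfloor m/6\rfloor=\Omega(M)$. The second term of~\eqref{eq:slabs} is then at most $2^mp^{m/4}=p^{\Omega(M)}$.
\end{proof}

\subsection{Models with drift}
In the remaining case, $u\in\{\pm e_2\}$ is hard but $\abar(u)\le\alpha$. So one of $\alpha^+(u)$ and $\alpha^-(u)$ is infinite.

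\begin{proof}[Proof of Lemma~\ref{le:stop} in the case of drift]
The bounds~\eqref{eq:small} and Lemma~\ref{le:large} are unaffected by reflections in the axes, so we may assume that $u=e_2$ and $\alpha^-(e_2)=\infty$. Write $\HH=\HH_{e_2}(t)$.

A \emph{chain} is a sequence $Q_1,\dots,Q_j$ of distinct pieces of $Y$ such that $Q_1$ is not separated from $\HH$, and $Q_{i+1}$ is not separated from $Q_i+V$ for each $i<j$. Let $F$ be the union of $\HH$ and the sets $Q+V$, over all pieces $Q$ that belong to some chain. Then $F=F+V$, so $F$ is closed by Lemma~\ref{le:onesided}. Any piece that is not separated from $F$ belongs to a chain, and so is contained in $F$. Hence $F$ is a trap. If the half-plane is not stopped, then $F$ contains a site at height at least $t+M$, and therefore so does the last piece of some chain $Q_1,\dots,Q_j$.

By Lemma~\ref{le:large}, at a cost of $p^{\delta M/2}$ we may assume that every piece has size at most $M$. Let $k_i$ be the size of $Q_i$, choose $a_i\in Q_i\cap Y$, and put $K=\sum_{i\le j}(k_i+\nu)$. By the definitions of a chain and of $V$, for each $i<j$ we can write
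\[
a_{i+1}-a_i=b_i+(f_i-\nu g_i,\,-g_i),
\]
where $f_i,g_i\ge0$ are integers, and $b_i\in\Z^2$ satisfies $\|b_i\|\le k_i+k_{i+1}+\nu$. The site $a_1$ is at height at most $t+\nu+k_1$, and $a_j$ is at height at least $t+M-k_j$. Comparing heights, we get
\[
M+\sum_ig_i\le k_1+k_j+\nu+\sum_i\|b_i\|\le2K.
\]
Put $\sigma=M/W=p^{3/10}$, so that $W\le2K/\sigma$. Since $a_1$ and $a_j$ lie in $\Gamma$, comparing their first coordinates gives
\[
\sum_if_i\le C_0W+\nu\sum_ig_i+\sum_i\|b_i\|\le N,
\]
for an integer $N=O(K/\sigma)$ that depends only on $K$ and $p$.

Fix $K\ge M/2$ and $j\le K$, and let us count the possible sequences $(a_i,k_i)_{i\le j}$. There are at most $|\Gamma|$ choices for $a_1$. The $k_i$, the $g_i$ and the coordinates of the $b_i$ form a list of $O(K)$ integers whose absolute values add up to $O(K)$, so there are $e^{O(K)}$ choices for them. The number of choices for the $f_i$ is at most
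\[
\binom{N+j}j\le\sigma^{-j}(1+\sigma)^{N+j}=\sigma^{-j}e^{O(K)}.
\]
The pieces of a chain are disjoint, so the events $E(a_i,k_i)$ have disjoint witnesses. By Lemma~\ref{le:bk} and~\eqref{eq:small}, each sequence therefore arises with probability at most
\[
p^{j/2+\delta(K-\nu j)}\le\sigma^jp^{\delta K},
\]
where we used $\delta\nu\le1/5$. Summing over $j$ and $K$, we conclude that the half-plane fails to be stopped with probability at most
\[
p^{\delta M/2}+\sum_{K\ge M/2}K\,|\Gamma|\,e^{O(K)}p^{\delta K}=p^{\Omega(M)}.\qedhere
\]
\end{proof}

\subsection{Blocked bands}
A \emph{band} is the part $S$ of $\Gamma$ that lies between two horizontal lines, or between two vertical lines. It divides $\Gamma\setminus S$ into two parts. We say that $S$ is \emph{blocked} if there are separated traps $F$ and $F'$ for $A\cap S$, one containing each of these parts. This event depends only on $A\cap S$.

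Any island of $A$ inside $\Gamma$ is also an island of $(A\cap S)\cup F\cup F'$. So, by Lemma~\ref{le:trap}, it cannot meet both of the parts on either side of a blocked band.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,>=latex]
\fill[gray!25] (0,0) -- (4.6,0) -- (3.8,2) -- (0,2) -- cycle;
\fill[gray!25] (12,0) -- (7.6,0) -- (8.1,2) -- (12,2) -- cycle;
\draw (0,0) rectangle (12,2);
\draw (4.6,0) -- (3.8,2) (7.6,0) -- (8.1,2);
\draw[dashed] (3,0) -- (3,2) (9,0) -- (9,2);
\node at (1.5,1) {$F$};
\node at (10.5,1) {$F'$};
\draw[<->] (3,-0.3) -- node[below] {$C_1H$} (9,-0.3);
\draw[<->] (-0.3,0) -- node[left] {$C_0H$} (-0.3,2);
\draw[->] (4.2,1) -- (4.85,1.26) node[right] {$u$};
\draw[->] (7.85,1) -- (7.17,1.17) node[left] {$u'$};
\end{tikzpicture}
\caption{A blocked vertical band, between the dashed lines. The directions $u$ and $u'$ need not be opposite.}\label{fi:band}
\end{figure}

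\begin{proof}[Proof of Lemma~\ref{le:key}]
Consider first a horizontal band $S=\{x\in\Gamma:t\le x_2\le t+3M\}$. If the half-planes $\{x_2<t\}$ and $\{x_2>t+3M\}$ are both stopped by $A\cap S$ within distance $M$, then $S$ is blocked. By Lemma~\ref{le:stop}, this fails with probability at most $p^{\Omega(M)}$. There are $\Omega(H/M)$ disjoint such bands strictly between heights $0$ and $H$, and they are blocked independently. So the probability that an island in $\Gamma$ meets both $\{x_2=0\}$ and $\{x_2\ge H\}$ is at most $p^{\Omega(H)}$.

Now consider a vertical band $S=\{x\in\Gamma:t\le x_1\le t+C_1H\}$, where $C_1$ is a large constant; see Figure~\ref{fi:band}. Choose $u,u'\in\T$ with $u_1>0>u'_1$. The part of $\Gamma$ to the left of $S$ lies in $\HH_u(u_1t+C_0H)$. By Lemma~\ref{le:stop}, except with probability $p^{\Omega(M)}$, this half-plane is stopped by $A\cap S$ within distance $H$. The strip $\{0\le x_2\le C_0H\}$ is closed and contains $A\cap S$, so it too is a trap. Intersecting the two traps gives a trap $F$ that contains the part of $\Gamma$ to the left of $S$, and satisfies
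\[
F\subset\big\{x:x_1\le t+(2C_0+1)H/u_1\big\}.
\]
In the same way, except with probability $p^{\Omega(M)}$, the direction $u'$ gives a trap $F'$ that contains the part of $\Gamma$ to the right of $S$, and extends at most $(2C_0+1)H/|u_1'|$ into $S$. If $C_1$ is large enough, then $F$ and $F'$ are separated, and so $S$ is blocked.

There are $\Omega(W/H)$ disjoint such bands strictly between $x_1=0$ and $x_1=W$. Since $W/H=p^{-1/5+o(1)}$ and $H/M=p^{-1/10+o(1)}$, their number is at least $H/M$. So the probability that an island in $\Gamma$ meets both $\{x_1=0\}$ and $\{x_1\ge W\}$ is also at most $p^{\Omega(H)}$.
\end{proof}

Theorem~\ref{th:main}(i) follows from Theorems~\ref{th:upbal} and~\ref{th:lowbal}, and Theorem~\ref{th:main}(ii) follows from Theorems~\ref{th:upunbal} and~\ref{th:lowunbal}.

\section{Open problems}

Our lower bounds give away constant factors, both in the extremal lemma and in the division into bands, so they do not identify a sharp threshold. For unbalanced families, could a more careful version of Lemma~\ref{le:stop} lead to sharp results beyond the examples in~\cite{Duarte,DCvE}?

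In higher dimensions, Balister, Bollob\'as, Morris and Smith~\cite{BBMS} proved a lower bound for all critical families that is sharp up to a constant factor in the exponent. Our use of bands depends on the critical box being much longer than it is high, and on its two long sides being stable. Is there a substitute for this geometry that would simplify their proof, or sharpen their bound for some natural class of families?

\end{document}
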